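# Minimax prediction of slowly varying linear systems without stability conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax rate for predicting a linear state space model whose coefficients are unknown $\beta$-Hölder functions of the rescaled time $t/T$. No stability, observability, identifiability or mixing condition is imposed, and the benchmark is the Kalman predictor of the true model. Suppose that the variances are $O(V)$ and that at most $r$ eigenvalues of the hidden transition matrix gather near any point of the unit circle. Then the minimax excess logarithmic risk is of exact order
$$(VT^{-2\beta})^{1/(2\beta+2r+1)} .$$
Taking $r$ equal to the state dimension removes every restriction on the eigenvalues. The rate known for stable time varying autoregressive (TVAR) processes is the case $r=0$, $V=1$. A single predictor attains the rate for all $\beta$, $r$ and $V$, and it runs in polynomial time once bounds on the model constants are fixed. For $V=1$, the same rate holds for the quadratic risk, exactly for bounded observations and within a factor $\log T$ for Gaussian ones.

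## 1. Introduction

Series met in economics, climate science and signal processing often contain trends, cycles or oscillations that are observed through noise and whose dynamics drift over time. With known dynamics, the Kalman filter gives the best linear forecast. The basic question of adaptive prediction is how much is lost when the dynamics must be tracked from the data.

In the rescaled time framework of Dahlhaus (1996), the answer is known for uniformly stable TVAR processes with $\beta$-Hölder coefficients. Moulines, Priouret and Roueff (2005) obtained optimal estimators for $\beta\le2$. Giraud, Roueff and Sanchez-Perez (2015) proved the lower bound $T^{-2\beta/(2\beta+1)}$ for prediction and showed how to adapt to $\beta$. Roueff and Sánchez-Pérez (2016) supplied optimal estimators for every $\beta$. They also treated the prediction coefficients of fixed order of weakly locally stationary processes, leaving aside the gap between that predictor and the one based on the whole past. Ding and Zhou (2021) and Dette and Wu (2020) let the memory of the predictor grow, under short range dependence. Andrews and Li (2024) allow unit roots in a directly observed TVAR process, for the purpose of inference.

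Hidden unit roots have been studied mainly for constant coefficients. In that case, polylogarithmic regret against Kalman or related predictors is available; see Tsiamis and Pappas (2020), Ghai et al. (2020) and Pai and Zheng (2026). Goldenshluger and Nemirovski (1997) and Harchaoui et al. (2018) recover signals that approximately solve an unknown equation with constant coefficients. To our knowledge, no minimax prediction rate was known for hidden dynamics that both drift and reach the unit circle.

We obtain this rate for linear systems of any fixed dimension observed in noise. Its exponent depends on the hidden dynamics through one integer $r$, the multiplicity of the eigenvalues near the unit circle. A heuristic explains the formula. Over $L$ steps the coefficients carry an unknown fluctuation of size $(L/T)^\beta$. An $r$-fold unit root amplifies it by $L^r$, and the result is detectable when $\sqrt V L^r(L/T)^\beta$ exceeds $L^{-1/2}$. The rate is $1/L$ at this threshold.

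The difficulty is to show that nothing worse can happen. Eigenvalues may collide or cross the unit circle. Even when they all stay on it, products of the transition matrices may grow faster than any power of $T$. Our proof never bounds these products. It bounds the number of small singular values of the state equation, and the predictor adds uncertainty in the corresponding directions only.

Several ingredients are classical. Prediction by mixing over a net follows Yang and Barron (1999); see Han, Jiang and Wu (2024) for hidden Markov models. The net is that of Kolmogorov and Tikhomirov (1959), and it is localized for computational purposes as in Gaillard and Gerchinovitz (2015). Adding artificial noise to a filter is an old remedy for model error (Jazwinski, 1970). The singular value bound adapts the splitting and shearing transformations of asymptotic theory (Wasow, 1965). Basak, Paquette and Zeitouni (2017) give related bounds for bidiagonal matrices.

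Section 2 introduces the model, the risks and the predictor. Section 3 states the results and Section 4 applies them. The proofs are in the appendices.

## 2. General setting

We write $\|\cdot\|$ for the Euclidean and spectral norms and $A'$ for the transpose of $A$. The ball $\Lambda(\beta,R)$ consists of the real functions on $[0,1]$ whose derivatives of order $0,\dots,k=\lceil\beta\rceil-1$ are bounded by $R$, the last one being $(\beta-k)$-Hölder with constant $R$. The parameters $n\ge1$, $\beta>0$ and $R\ge1$ are fixed. Unless otherwise stated, $C$, $c$, $T_0$ and the constants in $\lesssim$ and $\asymp$ depend only on them.

### 2.1. Main definitions

**Definition 2.1 (Time varying linear system).** Let $(X_t)_{t\le T}$ in $\mathbb R$ and $(S_t)_{0\le t\le T}$ in $\mathbb R^n$ be centered and square integrable. They form a time varying linear system if, for $1\le t\le T$,
$$
\begin{aligned}
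X_t&=\theta(t/T)'\mathbf X_{t-1}+c(t/T)'S_t+\sigma(t/T)\eta_t,\\
S_t&=A(t/T)S_{t-1}+B(t/T)\xi_t .
\end{aligned}\tag{2.1}
$$
Here $\mathbf X_{t-1}=(X_{t-1},\dots,X_{t-n})'$. The sequence $(\eta_t,\xi_t)_{1\le t\le T}$ is a weak white noise in $\mathbb R^{1+n}$ with identity covariance, uncorrelated with $S_0$ and with $(X_s)_{s\le0}$.

Only $X$ is observed. For $1\le V\le T^{2\beta}$, we assume the following.

**(M-1)** All entries of $\theta,c,\sigma,A,B$ belong to $\Lambda(\beta,R)$, and $\sigma\ge1/R$.

**(M-2)** $\mathbb EX_t^2\le RV$ for $1-n\le t\le T$, and $\mathbb E\|S_t\|^2\le RV$ for $0\le t\le T$.

The lower bound on $\sigma$ plays the role of the usual lower bound on the local spectral density. We classify the systems by the following condition, where $0\le r\le n$.

**(U$_r$)** For all $u\in[0,1]$, every closed disc of radius $1/R$ centered on the unit circle contains at most $r$ eigenvalues of $A(u)$, counted with multiplicity.

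Condition (U$_n$) is void, and eigenvalues outside the unit circle are always allowed. Let $\mathcal C_r(V)$ be the class of systems satisfying (M-1), (M-2) and (U$_r$). For $n\ge2$, let $\mathcal C_*(V)$ be the class satisfying (M-1), (M-2) and $\sup_u\|A(u)\|\le1$. A system is called Gaussian if all its variables are jointly Gaussian.

### 2.2. Statement of the problem

Let $m_t$ be the best linear predictor of $X_t$ from $(X_s)_{s<t}$, computed with the true covariances, and let $v_t=\mathbb E(X_t-m_t)^2$. A density predictor $q=(q_t)$ and a point predictor $\widehat X=(\widehat X_t)$ are functions of the same past. Their risks are
$$
\mathcal L(q)=\frac1T\sum_{t=1}^T\Big\{\mathbb E[-\log q_t(X_t)]-\tfrac12\log(2\pi\mathrm e\,v_t)\Big\},
$$
$$
\mathcal Q(\widehat X)=\frac1T\sum_{t=1}^T\big\{\mathbb E(X_t-\widehat X_t)^2-v_t\big\},\qquad
\mathcal T(\widehat X)=\frac1T\sum_{t=1}^T\mathbb E\min\Big\{\frac{(\widehat X_t-m_t)^2}{v_t},1\Big\}.
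$$
For a Gaussian system, $\mathcal L(q)$ is the mean Kullback–Leibler divergence from the true conditional law to $q_t$. In that case Pinsker's inequality, applied to the half-line ending at the median, gives
$$
\mathcal T(\operatorname{med}q)\lesssim\mathcal L(q).\tag{2.2}
$$

**Remark 2.2.** Averaging over $t$ is necessary. Take $n=1$, $\theta=B=0$, $c=\sigma=1$, $A=2$ and Gaussian noise. Let $S_0$ be either $0$ or $2^{-T}\zeta$, with $\zeta\sim\mathcal N(0,1)$. The two laws of $(X_1,\dots,X_{T-1})$ are contiguous. Yet $m_T$ is zero in the first case and has limiting variance $1/4$ in the second. Hence no predictor is uniformly consistent at time $T$.

### 2.3. The predictor

The predictor mixes Gaussian experts and has one parameter, an integer $K_{\max}$. An expert first selects an integer $K\le K_{\max}$, a dimension $n\le K$, an integer $L\le T$, and $\varepsilon,\delta\in\{1/j:1\le j\le T^K\}$. It cuts $\{1,\dots,T\}$ into consecutive *blocks* of length $L\lceil\log T\rceil$, and each block into *cells* of length $L$. The last block and cell may be shorter.

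For a block $I$ whose cells start at $t_1<t_2<\cdots$, let $\mathcal G_I$ be the set of sequences equal on the $i$-th cell to
$$\varepsilon\sum_{j=0}^Kz_{ij}\Big(\frac{t-t_i}L\Big)^j,$$
where the $z_{ij}$ are integers such that
$$
|z_{1j}|\le1+K/\varepsilon,\qquad
\Big|z_{i+1,j}-\sum_{l=j}^K\binom lj z_{il}\Big|\le2^{K+1}.\tag{2.3}
$$
A block has at most $\lceil\log T\rceil$ cells, so $|\mathcal G_I|\le T^{C(K)}$. On each block, the expert selects from $\mathcal G_I$ every entry of a sequence $(\tilde\theta_t,\tilde c_t,\tilde\sigma_t,\tilde A_t,\tilde B_t)$. It then replaces $\tilde\sigma_t$ by $\max(\tilde\sigma_t,1/K)$.

Let $I^\circ=I\setminus\{\min I\}$. For $s\in(\mathbb R^n)^I$, put
$$
\mathsf Ds=(s_t-\tilde A_ts_{t-1})_{t\in I^\circ},\qquad \mathsf Cs=(\tilde c_t's_t)_{t\in I}.
$$
Let $\mathsf B=\operatorname{diag}(\tilde B_t)_{t\in I^\circ}$ and $\Sigma=\operatorname{diag}(\tilde\sigma_t^2)_{t\in I}$. Define
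$$
\mathsf H=\mathsf D'\mathsf D+\varepsilon^2\mathrm I,\qquad
\mathsf G=\mathsf H^{-1}\mathsf D'\mathsf B,\qquad
\mathsf E=\delta\,\mathsf C\mathsf H^{-1/2}\Pi,\qquad
\Omega=\Sigma+\mathsf E\mathsf E',
$$
where $\Pi$ is the spectral projection of $\mathsf H$ on its eigenvalues smaller than $\delta^2$. The expert's model for the block, given the observations before it, is
$$
U:=(X_t-\tilde\theta_t'\mathbf X_{t-1})_{t\in I}\sim\mathcal N(0,\mathsf C\mathsf G\mathsf G'\mathsf C'+\Omega).\tag{2.4}
$$
Thus $\mathsf G$ solves the approximate state equation by ridge regression, and $\mathsf E\mathsf E'$ adds variance where this equation determines the state poorly.

The one-step conditional laws of an expert $\alpha$ are $\mathcal N(f_{\alpha,t},w_{\alpha,t})$, with $f_{\alpha,t}$ linear in the past and $w_{\alpha,t}$ deterministic. Let $\pi_\alpha$ be the prior that draws $K$ with probability proportional to $2^{-K}$, then $(n,L,\varepsilon,\delta)$ uniformly, and then all elements of the sets $\mathcal G_I$ uniformly and independently. The density predictor $\widehat q$ is the sequence of conditional densities of the $\pi$-mixture of the experts.

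For the quadratic risk, let $[x]_b$ be the projection of $x$ on $[-b,b]$ and let $\bar f_{\alpha,t}=f_{\alpha,t}\mathbf 1\{w_{\alpha,t}\le2K\}$. Define $\widehat X^b_t$ as the average of the $[\bar f_{\alpha,t}]_b$ with weights proportional to
$$
\pi_\alpha\exp\Big(-\frac1{8b^2}\sum_{s<t}\big([X_s]_b-[\bar f_{\alpha,s}]_b\big)^2\Big).
$$

Given $(K,n,L,\varepsilon,\delta)$, both sets of weights factorize over the blocks, and each block offers polynomially many choices. For fixed $K_{\max}$, the predictors therefore need polynomially many arithmetic operations, exponentials and symmetric eigendecompositions. The exponent is large, and we make no claim of practicality.

## 3. Main results in the general framework

### 3.1. Bounds on the prediction risk

In this section $\mathcal C$ denotes either $\mathcal C_r(V)$, with $0\le r\le n$, or $\mathcal C_*(V)$, in which case we set $r=1$. Put
$$
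\psi=(VT^{-2\beta})^{1/(2\beta+2r+1)},\qquad K_0=\lceil\max(n,\beta,R)\rceil .
$$

**Theorem 3.1.** *Let $T\ge T_0$ and $1\le V\le T^{2\beta}$.*

*(i) If $K_{\max}\ge K_0$, every system in $\mathcal C$ satisfies $\mathcal L(\widehat q)\le C\psi$. If the system is Gaussian, then also $\mathcal T(\operatorname{med}\widehat q)\le C\psi$.*

*(ii) If $R\ge R_0(n,\beta)$, then*
$$
\inf_q\sup\mathcal L(q)\ge c\psi\qquad\text{and}\qquad\inf_{\widehat X}\sup\mathcal T(\widehat X)\ge c\psi,
$$
*where the suprema run over the Gaussian systems in $\mathcal C$.*

The constants do not depend on $K_{\max}$. The choice $K_{\max}=T$ thus gives one predictor that attains the minimax rate for all $(n,\beta,R,r,V)$. The case $V=T^{2\beta}$ shows that the variance condition cannot be dropped.

**Theorem 3.2.** *Let $T\ge T_0$ and $V=1$.*

*(i) If $K_{\max}\ge K_0$ and $b\ge1$, every system in $\mathcal C$ satisfies*
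$$
\mathcal Q(\widehat X^b)\le Cb^2\psi+\frac4T\sum_{t=1}^T\mathbb E\big[X_t^2\mathbf 1\{|X_t|>b\}\big].
$$

*(ii) If $R\ge R_0(n,\beta)$, then $\inf_{\widehat X}\sup\mathcal Q(\widehat X)\ge c\psi$. The supremum may run either over the Gaussian systems in $\mathcal C$ or over those with $|X_t|\le R$ for all $t$.*

The upper bounds are proved in Appendix B and the lower bounds in Appendix C.

**Remark 3.3.** With $b=R$, the minimax quadratic risk for bounded observations is of exact order $T^{-2\beta/(2\beta+2r+1)}$. For Gaussian systems, the choice $b^2=4R\log T$ leaves a factor $\log T$ between the two bounds, which we have not removed. For stable TVAR processes with independent innovations, the results cited in the introduction show that this factor is not needed.

### 3.2. Small singular values of the state equation

Let $J$ be a bounded real interval containing $|J|$ integers, and let $F:J\to\mathbb C^{m\times m}$. For $s\in(\mathbb C^m)^{J\cap\mathbb Z}$, let $D_Fs$ be the sequence $s_t-F(t)s_{t-1}$, indexed by the integers $t$ with $t,t-1\in J$. Define $\nu(F,J,\delta)$ as the least codimension of a subspace on which
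$$\|D_Fs\|\ge\delta\|s\|.$$
Equivalently, it is the number of eigenvalues of $D_F^*D_F$ smaller than $\delta^2$. Write $\nu_A(\delta)=\nu(A(\cdot/T),[1,T],\delta)$.

**Theorem 3.4.** *Let $k,\gamma>0$, and let $A$ have entries in $\Lambda(\beta,R)$. There are $c_0,C,T_0$, depending on $(n,\beta,R,k,\gamma)$, such that the following holds for $T\ge T_0$ and $\delta\ge T^{-k}$.*

*(i) Under* (U$_0$), *$\nu_A(\delta)\le CT^\gamma\delta^{-1/\beta}$ whenever $\delta\le c_0$.*

*(ii) Under* (U$_r$) *with $r\ge1$, $\nu_A(\delta)\le C(T\delta^{1/r}+T^\gamma\delta^{-1/\beta})$.*

*(iii) If $\sup_u\|A(u)\|\le1$, then $\nu_A(\delta)\le C(1+T\delta)$.*

The proof is in Appendix A. The term $T\delta^{1/r}$ is the count for a constant Jordan block of size $r$. The theorem says that time variation adds little to it, even when $\delta$ is much smaller than the change of $A$ in one step.

## 4. Application to TVAR processes with and without noise

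In the following examples, the coefficient functions lie in a sufficiently large Hölder ball of index $\beta$, and $\sigma$ is bounded below. Initial values are centered, uncorrelated with later noises and otherwise arbitrary, subject to the stated variance bounds.

**Corollary 4.1.** *The minimax risk $\mathcal L$ has the following exact orders.*

*(i) For TVAR processes with variances $O(V)$ and no condition on the roots, it is $(VT^{-2\beta})^{1/(2\beta+1)}$.*

*(ii) Let $X_t=Y_t+\sigma(t/T)\eta_t$, where*
$$Y_t=\sum_{j=1}^p\phi_j(t/T)Y_{t-j}+\sum_{j=0}^qb_j(t/T)\xi_{t-j}.$$
*If the variances of $Y$ are $O(V)$ and there is no condition on the roots, it is $(VT^{-2\beta})^{1/(2\beta+2p+1)}$, for $p\ge1$.*

*(iii) Let*
$$X_t=\sum_{j=1}^da_j(t/T)\big(\zeta_j\cos\varphi_j(t)+\zeta_j^*\sin\varphi_j(t)\big)+\sigma(t/T)\eta_t,$$
*where $\varphi_j(t)-\varphi_j(t-1)=\omega_j(t/T)$ and the $\zeta_j,\zeta_j^*$ have bounded variances. With no separation of the frequencies $\omega_j$, it is $T^{-2\beta/(2\beta+3)}$.*

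*Proof.* In (i), take $S=0$ and $A=0$, so that (U$_0$) holds. In (ii), take as state the last $p$ values of $Y$ and the last $q$ values of $\xi$. Then $A(u)$ has at most $p$ nonzero eigenvalues, so (U$_p$) holds. In (iii), $A(u)$ is block diagonal with rotation blocks, and the system lies in $\mathcal C_*(1)$. Theorem 3.1(i) gives the upper bounds. The three families built in Appendix C have the forms (i), (ii) and (iii), which gives the lower bounds. ∎

At a given variance level, unit roots thus leave the exponent unchanged in a directly observed autoregression. Once the same process is observed in noise, the exponent depends on its order.

Autoregression of fixed order is not even consistent in the noisy case. For $X_t=\zeta+\eta_t$, $t\ge1$, with unit variances, the best linear predictor of order $d$ has excess risk $1/(d+1)-1/t$ at each time $t>d$.

## Appendix A. Useful lemmas and proof of Theorem 3.4

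### A.1. Preliminaries

The function $\nu$ is nondecreasing in $\delta$. It is subadditive over partitions of $J$ into intervals, since cutting $J$ only removes rows of $D_F$. It is also subadditive over the diagonal blocks of a block diagonal $F$. The triangle inequality gives
$$
\nu(F,J,\delta)\le\nu\big(\tilde F,J,\delta+\sup_J\|F-\tilde F\|\big).\tag{A.1}
$$
Let $F^G(t)=G(t)^{-1}F(t)G(t-1)$, where $\|G\|\le g_1$ and $\|G^{-1}\|\le g_2$. The substitution $s_t=G(t)y_t$ gives
$$
\nu(F,J,\delta)\le\nu(F^G,J,g_1g_2\delta).\tag{A.2}
$$

In this appendix $|J|\le T$, $Q=T^\gamma$ and $T$ is large. Constants may depend on $m,k,\gamma$ and on the constants in the hypotheses.

A set, or a function through its graph, is *tame* if it is described by $O(1)$ polynomial equations and inequalities of degree $O(1)$, with arbitrary real coefficients. We use three standard facts (van den Dries, 1998, Chapters 2, 3 and 6). They are uniform in the coefficients, which can be treated as additional variables.

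* A set defined from tame sets by a first order formula of bounded length is tame.
* A tame family of nonempty sets has a tame selection.
* A tame subset of $\mathbb R$ is a union of $O(1)$ intervals, and a tame real function is monotone on each of $O(1)$ intervals covering its domain.

In particular, Schur decompositions and bases of spectral subspaces of a tame matrix function can be chosen tame. No continuity is needed.

**Lemma A.1.** *If $a$ is a tame scalar function and $\|F-a\mathrm I\|\le w$ on $J$, then $\nu(F,J,\delta)\lesssim1+(\delta+w)|J|$.*

*Proof.* Put $x=\delta+w$. The claim is trivial if $x\ge1$. Otherwise, by (A.1), it suffices to bound $\nu(a,J,x)$. Cut $J$ into $O(1+x|J|)$ intervals, each containing at most $1/x$ integers, on each of which either $|a|\le1$ or $|a|>1$. In the first case, require $s$ to vanish at the first integer and solve the recursion forward. In the second, require it to vanish at the last integer and solve backward. In both cases $|s_t|\le\sum_u|(D_as)_u|$ on the interval, whence $\|s\|\le\|D_as\|/x$. ∎

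Suppose now that $\|F-a\mathrm I\|\lesssim w$ and $\delta\lesssim w\lesssim1$. Let $Y$ be tame with $\|Y\|\lesssim y$. By piecewise monotonicity, $Y$ has total variation $O(y)$. Hence the points $t\in J$ such that $t-1\notin J$ or
$$
\|Y(t)-Y(t-1)\|>yw/Q\tag{A.3}
$$
form $O(1)$ intervals containing $O(Q/w)$ integers. By Lemma A.1, they contribute $O(Q)$ to $\nu$. We call their removal *discarding the fast points of $Y$*. What remains is a union of $O(1)$ intervals on which (A.3) fails.

### A.2. Splitting and shearing

**Lemma A.2.** *Let $F$ and $a$ be tame, with $|a|\lesssim1$, $\|F-a\mathrm I\|\le w$ and $T^{-k}\le\delta\le w\lesssim1$. Suppose that the spectrum of $F(t)$ is divided tamely into groups of constant sizes $m_i$, at mutual distances $\gtrsim w$. Then there are $O(1)$ disjoint intervals $J'\subset J$, and tame $m_i\times m_i$ functions $F_i$ on them, such that*
$$
\nu(F,J,\delta)\le CQ+\sum_{J'}\sum_i\nu(F_i,J',C\delta).
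$$
*Moreover $F_i=\Lambda_i+O(w/Q)$, where $\Lambda_i$ is tame, has the $i$-th group as its spectrum, and satisfies $\|\Lambda_i-a\mathrm I\|\le w$.*

*Proof.* The Riesz projections of $(F-a\mathrm I)/w$ on the groups are bounded. Let the columns of $G_0$ be tame orthonormal bases of their ranges. Then $G_0$ and $G_0^{-1}$ are bounded, and $G_0^{-1}FG_0=\Lambda=\operatorname{diag}(\Lambda_i)$. After discarding the fast points of $G_0$, we have $F^{G_0}=\Lambda+O(w/Q)$.

Suppose that the current matrix is $\Lambda+\Delta+E$, where $\Delta=O(w/Q)$ is block diagonal and $E=O(wQ^{-p})$, with $p\ge1$. Move the diagonal blocks of $E$ into $\Delta$. By the separation of the groups, the Sylvester equation $\Lambda Y-Y\Lambda=-E$ has a tame block off-diagonal solution $Y=O(Q^{-p})$.

Put $G=\mathrm I+Y$ and discard the fast points of $Y$, with $y=Q^{-p}$. Then $G(t)-G(t-1)=O(wQ^{-p-1})$. Also,
$$
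(\Lambda+\Delta+E)G-G(\Lambda+\Delta)=\Delta Y-Y\Delta+EY=O(wQ^{-p-1}).
$$
Hence $(\Lambda+\Delta+E)^G=\Lambda+\Delta+O(wQ^{-p-1})$.

After $O(1)$ such steps we reach $p\ge k/\gamma$, and the remainder is $O(\delta)$. Conclude by (A.1) and (A.2). ∎

**Lemma A.3.** *Let $F$ be a tame $m\times m$ function and $a$ a tame scalar function, with $|a|\lesssim1$, $\|F-a\mathrm I\|\le w$ and $T^{-k}\le\delta\le w\lesssim1$. Then*
$$
\nu(F,J,\delta)\lesssim|J|\,w(\delta/w)^{1/m}+Q(\log T)^C.\tag{A.4}
$$

*Proof.* We use induction on $m$. For $m=1$, apply Lemma A.1 with $a=F$.

For fixed $m\ge2$, we prove (A.4) under the additional hypothesis $w\lesssim Q^{-i/(2m)}$, by downward induction on the integer $i$. The lemma is the case $i=0$. If $i\ge2mk/\gamma$, then $w\lesssim\delta$ and Lemma A.1 suffices.

For the induction step, put
$$
\tau_0=\max\{Q^{-1/(2m)},(\delta/w)^{1/m}\}\le1 .
$$
Let $wd(t)$ be the diameter of the spectrum of $F(t)$, so that $d\le2$. Cut $J$ into $O(\log T)$ intervals, each carrying a constant $\tau\in[\tau_0,1]$, such that one of the following holds on each:

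* (a) $d\le\tau=\tau_0$;
* (b) $\tau\le d\le2\tau$.

Work on one of these intervals. Choose a tame unitary $U$ such that $N=U^*FU$ is upper triangular, and discard the fast points of $U$. Put
$$Z=\operatorname{diag}(1,\tau,\dots,\tau^{m-1}),\qquad G=UZ.$$
Since $\|Z\|=1$, $\|Z^{-1}\|=\tau^{1-m}$ and $\tau^m\ge Q^{-1/2}$,
$$
F^G=Z^{-1}NZ+O(\tau^{1-m}w/Q)=Z^{-1}NZ+O(\tau wQ^{-1/2}).\tag{A.5}
$$
The off-diagonal entries of $Z^{-1}NZ$ have modulus at most $\tau w$, and its diagonal entries differ by at most $2\tau w$. With $a'=N_{11}$, we thus have $\|F^G-a'\mathrm I\|\le w':=C\tau w$ for some $C\ge1$.

By (A.2), it remains to bound $\nu(F^G,\cdot,\delta')$, where $\delta'=\tau^{1-m}\delta$. Since $\tau^m\ge\delta/w$, we have $T^{-k}\le\delta'\le w'$. The main term of (A.4) is preserved:
$$
w'(\delta'/w')^{1/m}=C^{1-1/m}\,w(\delta/w)^{1/m}.\tag{A.6}
$$

In case (a) with $\tau=(\delta/w)^{1/m}$, Lemma A.1 gives the required bound. In case (a) with $\tau=Q^{-1/(2m)}$, we have $w'\lesssim Q^{-(i+1)/(2m)}$, and the induction on $i$ applies.

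In case (b), (A.5) shows that $(F^G-a'\mathrm I)/(\tau w)$ is within $O(Q^{-1/2})$ of a bounded matrix whose spectrum has diameter at least $1$. The spectrum is uniformly continuous on bounded sets of matrices. So, for large $T$, the spectrum of $F^G$ has diameter at least $\tau w/2$. It therefore splits into two nonempty groups at distance at least $\tau w/(2m)$. Choose the groups tamely, and subdivide into $O(1)$ intervals on which their sizes $m_1,m_2<m$ are constant.

Now apply Lemma A.2, and then the induction on $m$ to each block, with parameters $(C'w',C'\delta')$. Since $(\delta'/w')^{1/m_j}\le(\delta'/w')^{1/m}$, (A.6) gives the required bound. Summing over the intervals completes the proof. ∎

### A.3. Proof of Theorem 3.4

Assertion (iii) follows from the forward argument of Lemma A.1, which applies to matrices of norm at most $1$. For $r\ge1$ and $\delta>c_0$, assertion (ii) follows from $\nu_A\le nT$. We may therefore assume $\delta\le c_0$.

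Cut $[1,T]$ into $O(\delta^{-1/\beta})$ intervals $J$, on each of which $A(\cdot/T)$ is within $\delta$ of a Taylor polynomial $F$. This $F$ is tame and bounded. By (A.1), it suffices to bound $\nu(F,J,2\delta)$.

Put $\kappa=1/R$. If $c_0$ is small, the eigenvalues of $F(t)$ can be matched with those of $A(t/T)$ within $\kappa/4$. Hence every disc of radius $3\kappa/4$ centered on the unit circle contains at most $r$ of them.

Group the eigenvalues of $F(t)$ by linking any two at distance at most $\kappa/(4n)$. The groups are then separated by $\kappa/(4n)$ and have diameter at most $\kappa/4$. A group with more than $r$ elements therefore lies in $\{|z|\le1-\kappa/2\}$ or in $\{|z|\ge1+\kappa/2\}$. Subdivide $J$ into $O(1)$ intervals on which the sizes of the groups and these alternatives are constant. Apply Lemma A.2 with $a=0$ and $w\asymp1$.

A block of size at most $r$ contributes $O(|J|\delta^{1/r}+Q(\log T)^C)$, by Lemma A.3. There is no such block if $r=0$.

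For a larger block, take a tame Schur basis $U$ of $\Lambda_i$, discard its fast points, and let $G=UZ$ as above, with $\tau$ a small constant. Then $F_i^G$ is within $\kappa/4$ of the diagonal matrix of the eigenvalues of $\Lambda_i$. So it either contracts all vectors by the factor $1-\kappa/4$ or expands all vectors by the factor $1+\kappa/4$. Require $s$ to vanish at the first integer in the first case and at the last integer in the second. The triangle inequality gives
$$\|D_{F_i^G}s\|\ge(\kappa/4)\|s\|.$$
If $c_0$ is small, this block contributes $O(Q)$.

Sum over the intervals $J$, and apply the result with $\gamma/2$ in place of $\gamma$ to absorb the logarithms. ∎

## Appendix B. Upper bounds on the prediction risk

For an expert $\alpha$, whose index we drop, let $k_t$ be its contribution at time $t$ to $T\mathcal L$. Since $X_t-m_t$ is orthogonal to $f_t-m_t$,
$$
k_t=\frac12\Big\{\frac{\mathbb E(f_t-m_t)^2}{w_t}+\frac{v_t}{w_t}-1-\log\frac{v_t}{w_t}\Big\}.\tag{B.1}
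$$

**Proposition B.1.** *For every system in $\mathcal C$, there is an expert with $K=K_0$ such that $\log(1/\pi_\alpha)\lesssim T\psi$ and $\sum_tk_t\lesssim T\psi$.*

The $k_t$ depend only on the covariances of the system. In proving the proposition, we may therefore assume that the system is Gaussian. Then $k_t$ is a mean conditional Kullback–Leibler divergence.

### B.1. Choice of the expert

Take $K=K_0$, the true dimension $n$, and
$$
L=\lceil1/\psi\rceil,\qquad\varepsilon=1/\lfloor(T/L)^\beta\rfloor,\qquad\gamma=\frac1{2(2\beta+2n+1)}.
$$
We shall use Theorem 3.4 with this $\gamma$ and $k=n+1$. If $r\ge1$, take $\delta=L^{-r}$. If $r=0$, take for $\delta$ a constant $1/j\le\min(1,c_0/2)$.

We have $T^{2\beta}\asymp VL^{2\beta+2r+1}$ and $VL\ge T^{4\beta\gamma}$. It follows that
$$
\frac{V\varepsilon^2}{\delta^2}\asymp\frac1L,\qquad
\frac\varepsilon\delta\lesssim T^{-2\beta\gamma},\qquad
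\delta^{-1/\beta}\lesssim T^{-2\gamma}\,\frac TL.\tag{B.2}
$$
In particular $T/L\gtrsim T^{2\gamma}$, and the number $M$ of blocks satisfies $M\log T\lesssim T/L$.

For an entry $h$ of the true coefficients and $j<\lceil\beta\rceil$, let $z_{ij}$ be an integer nearest to
$$\frac{h^{(j)}(t_i/T)(L/T)^j}{j!\,\varepsilon}.$$
Set the other $z_{ij}$ to zero. Since $\varepsilon\ge(L/T)^\beta$, Taylor's formula shows that (2.3) holds and that the resulting sequence is within $2K\varepsilon$ of $h(t/T)$. Raising $\tilde\sigma_t$ to $1/K$ does not increase its error. This defines the expert. Its prior weight satisfies
$$\log(1/\pi_\alpha)\lesssim M\log T\lesssim T\psi .$$

### B.2. The contribution of one block

**Lemma B.2.** *Let $\lambda_i$ be the eigenvalues of the matrix $\mathsf H$ of a block $I$. Then*
$$
\sum_{t\in I}k_t\lesssim\sum_{\lambda_i<\delta^2}\Big(1+\log\frac{\delta^2}{\lambda_i}\Big)+\frac{|I|V\varepsilon^2}{\delta^2}.
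$$

*Proof.* Write $\theta_t=\theta(t/T)$, and similarly for the other coefficients. Let $S=(S_t)_{t\in I}$, $\xi=(\xi_t)_{t\in I^\circ}$ and $\mathbf e=(\sigma_t\eta_t)_{t\in I}$. Let $\mathcal F$ be generated by $S_{\min I}$ and the observations before $I$.

The vector $\xi$ is standard Gaussian and independent of $\mathcal F$. The law (2.4) is the average over $\xi$ of $\mathcal N(\mathsf C\mathsf G\xi,\Omega)$. By convexity, $\sum_Ik_t$ is at most the mean divergence from the true law of $U$ given $(\mathcal F,\xi)$ to $\mathcal N(\mathsf C\mathsf G\xi,\Omega)$.

Given $(\mathcal F,\xi)$, the vector $U$ is an affine function of $\mathbf e$ with a unit lower triangular matrix. It thus has the same entropy as $\mathbf e$. Therefore
$$
2\sum_{t\in I}k_t\le\log\det\Omega-\sum_{t\in I}\log\sigma_t^2-|I|+\mathbb E[Y'\Omega^{-1}Y],\tag{B.3}
$$
where
$$
Y=U-\mathsf C\mathsf G\xi=\mathbf e+\mathsf CW+\rho,\qquad W=S-\mathsf G\xi,
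$$
$$
\rho_t=(\theta_t-\tilde\theta_t)'\mathbf X_{t-1}+(c_t-\tilde c_t)'S_t .
$$
By (M-2), $\mathbb E\|\rho\|^2\lesssim|I|V\varepsilon^2$.

*The state error.* The vector $\mathsf G\xi$ minimizes the quadratic function $s\mapsto\|\mathsf Ds-\mathsf B\xi\|^2+\varepsilon^2\|s\|^2$, whose quadratic part is $s'\mathsf Hs$. Hence
$$W'\mathsf HW\le\|\mathsf DS-\mathsf B\xi\|^2+\varepsilon^2\|S\|^2 .$$
Since $(\mathsf DS-\mathsf B\xi)_t=(A_t-\tilde A_t)S_{t-1}+(B_t-\tilde B_t)\xi_t$, we get $\mathbb E[W'\mathsf HW]\lesssim|I|V\varepsilon^2$.

We have $\mathsf C\Pi W=\mathsf E\,\delta^{-1}\mathsf H^{1/2}W$ and $\mathsf E'\Omega^{-1}\mathsf E\le\mathrm I$. We also have $\|(\mathrm I-\Pi)W\|^2\le\delta^{-2}W'\mathsf HW$. As $\mathsf C$ and $\Omega^{-1}$ are bounded and $\delta\le1$,
$$
\mathbb E\big[(\mathsf CW+\rho)'\Omega^{-1}(\mathsf CW+\rho)\big]\lesssim|I|V\varepsilon^2/\delta^2 .
$$

*The cross terms.* The vector $\mathbf e$ is independent of $W$. Moreover $\mathbb E[\mathbf e'\Sigma^{-1}\rho]=0$, because $\eta_t$ is independent of $\rho_t$. The matrix $P=\Sigma^{-1}-\Omega^{-1}$ is nonnegative and bounded, and its rank is at most that of $\Pi$. Hence
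$$
2\,|\mathbb E[\mathbf e'\Omega^{-1}\rho]|\le\mathbb E[\mathbf e'P\mathbf e]+\mathbb E[\rho'P\rho]\lesssim\operatorname{rank}\Pi+|I|V\varepsilon^2 .
$$

*The remaining terms.* We have $\mathbb E[\mathbf e'\Omega^{-1}\mathbf e]\le\sum_I\sigma_t^2/\tilde\sigma_t^2$, and
$$
\sum_{t\in I}\Big(\frac{\sigma_t^2}{\tilde\sigma_t^2}-1-\log\frac{\sigma_t^2}{\tilde\sigma_t^2}\Big)\lesssim|I|\varepsilon^2 .
$$
Finally, $\mathsf E'\Sigma^{-1}\mathsf E\le C\delta^2\mathsf H^{-1}\Pi$, so that
$$
\log\det\Omega-\log\det\Sigma=\log\det(\mathrm I+\mathsf E'\Sigma^{-1}\mathsf E)\le\sum_{\lambda_i<\delta^2}\log(1+C\delta^2/\lambda_i).
$$
Inserting these bounds in (B.3) proves the lemma. ∎

### B.3. Proof of Proposition B.1

Let $N(x)$ be the total number of eigenvalues smaller than $x^2$ of the matrices $\mathsf H$ of all blocks. All these eigenvalues are at least $\varepsilon^2$. Lemma B.2 and (B.2) give
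$$
\sum_{t=1}^Tk_t\lesssim N(\delta)+\int_\varepsilon^\delta N(x)\frac{\mathrm dx}x+\frac TL.\tag{B.4}
$$
The direct sum of the matrices $\mathsf D$ is obtained from $D_{\tilde A}$ on $[1,T]$ by deleting fewer than $nM$ rows. By (A.1),
$$
N(x)\le\nu_A(x+C\varepsilon)+nM.\tag{B.5}
$$

If $r=0$, Theorem 3.4(i) gives $N(\delta)\lesssim T^\gamma+M$. The right side of (B.4) is then at most a constant times $(T^\gamma+M)\log T+T/L\lesssim T/L$.

If $r\ge1$, put $\delta_1=\delta/(\log T)^r$. For large $T$, this exceeds both $C\varepsilon$ and $T^{-n-1}$. For $\delta_1\le x\le\delta$, Theorem 3.4(ii) or (iii) and (B.5) give
$$
N(x)\lesssim Tx^{1/r}+T^\gamma\delta_1^{-1/\beta}+M .
$$
For $x<\delta_1$, use $N(x)\le N(\delta_1)$. The right side of (B.4) is then at most a constant times
$$
T\delta^{1/r}+\big(T\delta_1^{1/r}+T^\gamma\delta_1^{-1/\beta}+M\big)\log T+T/L .
$$
This is $O(T/L)$ by (B.2), and $T/L\le T\psi$. ∎

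### B.4. Proofs of Theorems 3.1(i) and 3.2(i)

Let $\alpha$ be the expert of Proposition B.1. The joint density of the mixture is at least $\pi_\alpha$ times that of $\alpha$. Hence
$$T\mathcal L(\widehat q)\le\sum_tk_t+\log(1/\pi_\alpha)\lesssim T\psi .$$
Together with (2.2), this proves Theorem 3.1(i).

Now let $V=1$, so that $v_t\le R\le K$ and $\mathbb Em_t^2\le R$. If $w_t\le2K$, then (B.1) gives $\mathbb E(f_t-m_t)^2\le4Kk_t$. Otherwise $\bar f_t=0$ and $v_t/w_t\le1/2$, so $k_t$ is bounded below by a positive constant. In both cases,
$$
\mathbb E(X_t-\bar f_t)^2-v_t=\mathbb E(\bar f_t-m_t)^2\lesssim k_t .
$$

For $|y|\le b$, the function $x\mapsto\exp(-(y-x)^2/(8b^2))$ is concave on $[-b,b]$. The exponential weights inequality (Cesa-Bianchi and Lugosi, 2006, Section 3.3) therefore gives, for every sample path,
$$
\sum_t([X_t]_b-\widehat X_t^b)^2\le\sum_t([X_t]_b-[\bar f_t]_b)^2+8b^2\log(1/\pi_\alpha).
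$$
The map $[\cdot]_b$ is $1$-Lipschitz, and
$$(X_t-\widehat X_t^b)^2\le([X_t]_b-\widehat X_t^b)^2+4X_t^2\mathbf 1\{|X_t|>b\}.$$
Taking expectations proves Theorem 3.2(i). ∎

## Appendix C. Lower bounds

### C.1. Three families of systems

Fix a smooth function $\varphi$ supported in $[0,1]$, with $|\varphi|\le1$, $\varphi(1-x)=-\varphi(x)$ and $\varphi=1$ on $[1/8,3/8]$. Put $L=8\lceil1/\psi\rceil$ and $a=a_0(VL)^{-1/2}$, where $a_0$ is a small constant. For $\omega\in\{0,1\}^{\lfloor T/L\rfloor}$, let
$$
g(x)=a\sum_{j=0}^{\lfloor T/L\rfloor-1}\omega_j\,\varphi(x/L-j).
$$
The $j$-th cell is $\{jL+1,\dots,(j+1)L\}$.

By the choice of $L$, we have $aL^{-r}(T/L)^\beta\le a_0$. Consequently, if a function $\chi$ satisfies
$$
\|\chi^{(l)}\|_\infty\lesssim aL^{-r-l}\qquad(0\le l\le\lceil\beta\rceil),\tag{C.1}
$$
then $u\mapsto\chi(Tu)$ belongs to $\Lambda(\beta,Ca_0)$, by interpolation between derivatives.

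Each of the following families has the form
$$
X_t=\mu_t+\eta_t,\qquad\mu_t=Z_ty_t,
$$
with deterministic $y_t$ and i.i.d. standard Gaussian $\eta_t$. Let $\zeta\sim\mathcal N(0,V)$ be independent of the noise. Coefficients, coordinates and initial values that are not specified are zero.

*The class $\mathcal C_r(V)$ with $r\ge1$.* Take $Z_t=\zeta$ and $y(x)=1+g(x)$. Let $\nabla$ be the backward difference operator. The function $\chi(x)=\nabla^ry(x)/y(x-1)$ satisfies (C.1). The identity $\nabla^ry_t=\chi(t)y_{t-1}$ is a recursion of order $r$ for $\zeta y_t$. Take its companion matrix for $A$, and take $S_t=\zeta(y_t,\dots,y_{t-r+1})'$. This matrix has at most $r$ nonzero eigenvalues, so the system belongs to $\mathcal C_r(V)$ for $R\ge R_0$.

*The class $\mathcal C_*(V)$.* Take $Z_t=\zeta$ and $y_t=\cos g(t)+\sin g(t)$. Then $\mu_t$ is the first coordinate of the state started at $\zeta(1,-1)'$ and rotated at time $t$ by the angle $\nabla g(t)$. This angle satisfies (C.1) with $r=1$.

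*The class $\mathcal C_0(V)$.* Take $X_0=\zeta$, $Z_t=X_{t-1}$ and $y_t=1-1/(2V)+g(t)$. The function $g$ satisfies (C.1) with $r=0$. Its sum over each cell vanishes, so
$$
\Big|\sum_{s<i\le t}g(i)\Big|\le a\min(t-s,2L)\le a_0\sqrt{2(t-s)/V}.
$$
Since also $a^2\le a_0^2/V$, for small $a_0$ we obtain
$$
\mathrm e^{-C(t-s)/V}\lesssim\prod_{s<i\le t}y_i\lesssim\mathrm e^{-c(t-s)/V}.
$$
It follows that $\mathbb EX_t^2\asymp V$ for $0\le t\le T$, and the system belongs to $\mathcal C_0(V)$.

### C.2. Proofs of Theorems 3.1(ii) and 3.2(ii)

Let $\omega$ and $\omega'$ differ only in coordinate $j$, and let $P$ and $P'$ be the corresponding laws of $(Z_1,X_1,\dots,X_T)$. The sequences $y$ and $y'$ agree outside the $j$-th cell. Inside it, $|y_t-y_t'|\lesssim a$, and $|y_t-y_t'|\ge a/2$ at no fewer than $L/4$ times.

The Kullback–Leibler divergence between $P$ and $P'$ is
$$\tfrac12\sum_t(y_t-y'_t)^2\,\mathbb EZ_t^2\lesssim La^2V=a_0^2 .$$
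For small $a_0$, their total variation distance is at most $1/4$. Moreover $P(|Z_t|\ge c\sqrt V)\ge1/2$ for some $c>0$. The event $\{|Z_t|\ge c\sqrt V\}$ therefore has mass at least $1/4$ under $\min(P,P')$.

On this event, at each of the $L/4$ times above, any predictor satisfies
$$
\min\{(\widehat X_t-Z_ty_t)^2,1\}+\min\{(\widehat X_t-Z_ty'_t)^2,1\}\gtrsim Va^2=a_0^2/L .
$$
Sum over these times and over the cells, and average over $\omega$, as in Assouad's lemma. For every predictor there is then an $\omega$ such that
$$
\sum_{t=1}^T\mathbb E\min\{(\widehat X_t-\mu_t)^2,1\}\gtrsim T/L\asymp T\psi.\tag{C.2}
$$

It remains to compare $\mu_t$ with $m_t$. We have $v_t-1=\mathbb E(m_t-\mu_t)^2$, and this is zero in the third family. In the first two, estimating $\zeta$ by least squares from the past shows that $v_t-1\lesssim1/(t-1)$ for $t\ge2$. So $v_t\lesssim1$ for $t\ge2$, and
$$
\sum_{t=2}^T\mathbb E(m_t-\mu_t)^2\lesssim\log T=o(T\psi).
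$$
Thus (C.2) gives $\mathcal T(\widehat X)\gtrsim\psi$. By (2.2), applied to the median of $q$, the same lower bound holds for $\mathcal L$. This proves Theorem 3.1(ii).

For $V=1$ we also have $v_1\lesssim1$, and
$$
\mathbb E(X_t-\widehat X_t)^2-v_t=\mathbb E(\widehat X_t-\mu_t)^2-(v_t-1).
$$
Hence (C.2) proves Theorem 3.2(ii) in the Gaussian case.

For bounded observations, give the $\eta_t$ a centered density of unit variance whose square root is Lipschitz and compactly supported. Let $\zeta$ be a symmetric sign in the first two families. In the third, let $\zeta$ have the law of $\eta_1$, and note that $|y_t|\le3/4$. Then $X_t$ and $Z_t$ are bounded, and $P(|Z_t|\ge c)\ge1/2$ still holds.

The conditional Hellinger affinity between $P$ and $P'$ is at least $1-Ca^2$ at each time in the $j$-th cell, and equals $1$ at other times. The total affinity is thus at least $(1-Ca^2)^L\ge1-Ca_0^2$. The total variation distance is again at most $1/4$ for small $a_0$, and the rest of the proof is unchanged. ∎
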